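\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Zpb}{\overline{\mathbb{Z}}_p}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Sig}{\mathfrak{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GR}{\mathscr{GR}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\vphi}{\varphi}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
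\newcommand{\et}{\text{\rm\'et}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\gdim}{\underline{dim}}

\title[Potentially Barsotti--Tate deformation rings]{Connected components of potentially\\ Barsotti--Tate deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$. We study the connected components of potentially crystalline deformation spaces with Hodge--Tate weights $0$ and $1$ and tame inertial type, for any $p$ and any residual representation of any dimension. If the weight $1$ occurs at most once at each embedding of $K$, we show that a component is determined by the reduction of the maximal potentially unramified quotient, and we determine which reductions occur. For an arbitrary Hodge type, this invariant and its dual classify the components up to adding a common direct summand.

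For odd $p$ we prove two converses. The direct summand cannot be omitted for any parallel Hodge type in which both weights occur at least twice. In dimension two, if the residue field of $K$ is not $\F_3$, the classification fails for every inertial type which is not a twist of a tame one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Patching arguments propagate modularity along the components of local deformation rings, so one wants to know when two lifts of a mod $p$ representation lie on the same component. For two-dimensional Barsotti--Tate lifts the answer is a theorem of Kisin \cite{Ki09a,Ki09b}, Gee \cite{Gee} and Imai \cite{Imai}, which Kim \cite[Theorem~1.1]{Kim1} reproved using deformation theory over the Kummer tower. It says that the non-ordinary lifts form at most one component, and that the component of an ordinary lift is determined by the reduction of its unramified quotient. We ask how much of this survives when the dimension, the Hodge type and the inertial type are allowed to vary.

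Let $p$ be any prime and $K$ any finite extension of $\Q_p$, with residue field $k$, residue degree $f$ and ramification index $e$. Let $E\subset\Qpb$ be a finite extension of $\Q_p$, to be enlarged whenever convenient, with ring of integers $\fo$, uniformizer $\varpi$ and residue field $\F$. Let $\bar\rho:G_K\to\GL_d(\F)$ be a continuous representation. Fix an inertial type $\tau$ and a family $\br=(r_\kappa)$ of integers in $[0,d]$, indexed by the embeddings $\kappa:K\to\Qpb$. We call $\br$ \emph{parallel} if all the $r_\kappa$ are equal.

A lift $\rho:G_K\to\GL_d(\Zpb)$ of $\bar\rho$ has \emph{type $(\tau,\br)$} if it is potentially crystalline of inertial type $\tau$, and its Hodge--Tate weights at $\kappa$ are $1$ with multiplicity $r_\kappa$ and $0$ with multiplicity $d-r_\kappa$. (The cyclotomic character has weight $1$.) These lifts are the points of a $p$-torsion free quotient $R^{\tau,\br}$ of the framed deformation ring, and $R^{\tau,\br}[\frac1p]$ is regular \cite[Corollary~2.7.7, Theorem~3.3.8]{Ki08}. We write $\rho\sim\rho'$ if $\rho$ and $\rho'$ lie on the same connected component of $\Spec(R^{\tau,\br}\otimes_\fo\Qpb)$.

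Let $\theta(\rho)$ be the semisimplified reduction of the largest quotient of $\rho[\frac1p]$ on which inertia acts through a finite group, and put $\theta^*(\rho):=\theta(\rho^\vee(1))$.

\begin{thm}\label{thm:A}
Assume that $\tau$ is tame and that $r_\kappa\leqs1$ for every $\kappa$. Two lifts $\rho,\rho'$ of $\bar\rho$ of type $(\tau,\br)$ satisfy $\rho\sim\rho'$ if and only if $\theta(\rho)\cong\theta(\rho')$. In particular, $R^{\tau,\br}$ is zero or a domain if $\bar\rho$ is absolutely irreducible, or if $\tau$ is not a direct sum of two non-zero inertial types.
\end{thm}

We also determine, by explicit inequalities, which representations occur as $\theta(\rho)$; see Theorem~\ref{thm:height} and \S\ref{ss:proofA}. So we obtain the complete list of components. By twisting and duality the result extends to families $\br$ with values in $\{0,1,d\}$ or in $\{0,d-1,d\}$. This covers every $\br$ when $d=2$ and every parallel $\br$ when $d=3$. For the remaining Hodge types we have a stable version.

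\begin{thm}\label{thm:B}
Assume that $\tau$ is tame, and let $\br$ be arbitrary. For two lifts $\rho,\rho'$ of $\bar\rho$ of type $(\tau,\br)$ the following are equivalent.
\begin{enumerate}
\item $\theta(\rho)\cong\theta(\rho')$ and $\theta^*(\rho)\cong\theta^*(\rho')$.
\item There is a potentially crystalline representation $\rho_0$ of $G_K$ over $\Zpb$, with tame inertial type and Hodge--Tate weights in $\{0,1\}$, such that $\rho\oplus\rho_0\sim\rho'\oplus\rho_0$.
\end{enumerate}
\end{thm}

The best statement one could hope for is that $\theta$ and $\theta^*$ separate the components for every $\tau$ and $\br$. This is false, and the next theorem locates the failure.

\begin{thm}\label{thm:C}
Assume that $p>2$.
\begin{enumerate}
\item\label{C:Hodge} Let $2\leqs r\leqs d-2$, and let $K$ have $e=p$ and $f=2$. Then some $\bar\rho$ has two crystalline lifts $\rho\not\sim\rho'$, with $r_\kappa=r$ for all $\kappa$, which have the same $\theta$ and the same $\theta^*$. For $d=4$ one can take $\bar\rho$ absolutely irreducible.
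\item\label{C:wild} Let $K$ be any field with $k\ne\F_3$, let $d=2$, and let $r_\kappa=1$ for all $\kappa$. If $\tau$ is not a twist of a tame type, then some $\bar\rho$ has two lifts $\rho\not\sim\rho'$ of type $(\tau,\br)$, both with $\theta=\theta^*=0$.
\end{enumerate}
\end{thm}

Thus for odd $p$ and parallel weight $r$, the invariants $\theta$ and $\theta^*$ separate the components for all $K$, all $\bar\rho$ and all tame $\tau$ if and only if $\min(r,d-r)\leqs1$. In the setting of \eqref{C:wild}, they do so for all $\bar\rho$ if and only if $\tau$ is tame up to twist. We do not count the components for wild types, and we leave open the cases $p=2$ and $k=\F_3$ excluded from Theorem~\ref{thm:C}.

Let us compare with earlier work. The theorem of Kisin, Gee and Imai is the case $d=2$, $\tau$ trivial, $r_\kappa=1$ of Theorem~\ref{thm:A}. For trivial $\tau$, Hellmann \cite{He1,He2} treated other two-dimensional Hodge types when $k=\F_p$ or $\bar\rho$ is irreducible. Chen and Nie \cite{CN} proved Theorem~\ref{thm:A} in any dimension for trivial $\tau$, odd $p$ and absolutely irreducible $\bar\rho$. They also gave counterexamples to Kisin's conjecture \cite[2.4.16]{Ki09a} on higher-dimensional flat deformation rings; the point of Theorem~\ref{thm:C}\eqref{C:Hodge} is that its weights are parallel. For non-trivial tame types, the results we know of assume that $d=2$ and that $K$ is unramified \cite{Sa,EGS,CDM,LMM}. In that range they give more than we do, including equations for the rings. For wild principal series types, An \cite{An} has counted the components when $K=\Q_p$, $p\geqs11$ and $\bar\rho$ is reducible and very generic, which gives instances of Theorem~\ref{thm:C}\eqref{C:wild}.

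We follow Kisin and Kim in reducing to the connectedness of a variety of lattices in an \'etale $\vphi$-module. (Unlike \cite{Kim1}, we make free use of the classification of finite flat group schemes.) The new step replaces the matrix computations of \cite{Ki09a,Gee,Imai}. Starting from the largest $\vphi$-stable lattice, we remove one simple quotient at a time, and we show that this process cannot get stuck before the prescribed invariants are reached. Non-emptiness and connectedness then follow by a single induction. Induction through nested Quot schemes is a familiar device on surfaces; see for instance \cite{EL}.

\subsection{Structure and overview of the paper}
In \S\ref{sec:review} we recall Kisin theory with tame descent data, which we rewrite as a grading. The induction just described occupies \S\ref{sec:lattices}, and uses only linear algebra. In \S\ref{sec:generic} we deduce a classification of components for Kim's deformation rings of height $\leqs h$, for any $h$. Theorem~\ref{thm:A} is the case $h=1$, as we explain in \S\ref{sec:BT}. We prove Theorems~\ref{thm:B} and \ref{thm:C}\eqref{C:Hodge} in \S\ref{sec:Hodge}, and Theorem~\ref{thm:C}\eqref{C:wild} in \S\ref{sec:wild}.

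\section{Review of Kisin theory with tame descent data}\label{sec:review}
The material of this section is known; compare \cite{CL,CEGS1}.

\subsection{The tower}
Fix a uniformizer $\pi$ of $K$, an integer $m\geqs1$ prime to $p$, and a finite unramified extension $K'/K$ containing the $m$th roots of unity, with residue field $k'$. Put $L:=K'(\pi_L)$ with $\pi_L^m=\pi$, and $\Gamma:=\Gal(L/K)$. Any tame inertial type is trivial on $I_L$ for a suitable $L$ of this form. Choose compatible $p^n$th roots $\pi_L^{(n)}$ of $\pi_L$, and put
\[
K_\infty:=\bigcup_nK\big((\pi_L^{(n)})^m\big),\qquad L_\infty:=\bigcup_nL(\pi_L^{(n)})=LK_\infty .
\]
Then $G_K=G_LG_{K_\infty}$ and $G_{K_\infty}/G_{L_\infty}=\Gamma$.

Let $\Sig:=W(k')[[u]]$, with the Frobenius $\sigma$ for which $\sigma(u)=u^p$. The group $\Gamma$ acts on $\Sig$ through its action on $k'$ and by $g(u)=\zeta(g)u$, where $\zeta(g):=g(\pi_L)/\pi_L$. Let $\PP$ be the minimal polynomial of $\pi_L$ over $W(k')[\frac1p]$. It lies in $W(k)[u^m]$ and has degree $em$.

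Let $T$ be a representation of $G_{K_\infty}$ on a finite free module over a finite $\fo$-algebra $A$. Let $M(T)$ be the \'etale $\vphi$-module of $T^\vee|_{G_{L_\infty}}$, with its semilinear $\Gamma$-action. By \cite[A\,1.2]{Fo} and Galois descent, $T\mapsto M(T)$ is an anti-equivalence onto the \'etale $\vphi$-modules with $\Gamma$-action which are projective over the coefficient ring. We use the notion of a representation of $G_{L_\infty}$ of height $\leqs h$ from \cite[\S2]{Kim1}.\footnote{The functors of \cite{Kim1} are covariant, so its results are to be applied to $T^\vee(h)$. This has height $\leqs h$ if and only if $T$ does. Indeed, one has Cartier duality, and for artinian $A$ each of the $A$-linear and Pontryagin duals of $T$ is a subquotient of a finite direct sum of copies of the other.}

\subsection{Gradings}\label{ss:graded}
Number the embeddings $\iota_i:W(k)\to\fo$, for $i\in\Z/f$, so that $\iota_{i+1}\circ\sigma=\iota_i$. Put $Y:=\Z/f\times\Z/m$. For $y=(i,a)$ write
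\[
y\pm1:=(i,a\pm1),\qquad \sigma y:=(i+1,pa).
\]
Thus $\sigma$ permutes $Y$. We call $\{i\}\times\Z/m$ the $i$th \emph{level}. For a function $w$ on $Y$, we write $|w|_i$ for its sum over that level.

A \emph{graded $\vphi$-module} over $A$ is an $A[[u]]$-module $N$, with a decomposition $N=\bigoplus_{y\in Y}N_y$ into $A[[u^m]]$-submodules and an $A$-linear map $\vphi:N\to N$, such that
\[
uN_y\subset N_{y+1},\qquad \vphi(N_y)\subset N_{\sigma y},\qquad \vphi(g(u)x)=g(u^p)\vphi(x).
\]
We put $N_i:=\bigoplus_aN_{(i,a)}$. The linearization $\sigma^*N\to N$ is a graded map, where $1\otimes N_y$ has degree $\sigma y$.

A $\vphi$-module $\gM$ over $\Sig\otimes_{\Z_p}A$ with a compatible semilinear $\Gamma$-action amounts to a graded $\vphi$-module. Indeed, let $\gM_{(i,a)}$ consist of the elements fixed by $\Gal(L/K(\pi_L))$ on which $W(k)$ acts through $\iota_i$ and the inertia group of $\Gamma$ acts through $\zeta^a$. Then $\gM=W(k')\otimes_{W(k)}\bigoplus_y\gM_y$ by \'etale descent. We use the two descriptions interchangeably.

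A \emph{Kisin module} of rank $d$ and height $\leqs h$ over $A$ is a graded $\vphi$-module $\gM$ whose levels are projective of rank $d$ over $A[[u]]$, and for which the cokernel $\omega(\gM)$ of $\sigma^*\gM\to\gM$ is killed by $\PP^h$. The linearization is then injective, and $\omega(\gM)$ is finite projective over $A$ \cite[\S2.4]{Kim1}. Let $t_\gM(y)$ be the rank of $(\gM/u\gM)_y$.

\subsection{Modules of finite length}\label{ss:K}
Let $\Fb$ be the residue field of $\Zpb$, and let $\cK$ be the Grothendieck group of graded $\vphi$-modules of finite dimension over $\Fb$. It is free on the simple objects, and we order it by the cone of effective classes. The graded dimension is a homomorphism $\gdim:\cK\to\Z^Y$.

A simple object $S$ is killed by $u$, since $uS$ is a proper subobject. So either $S$ is the one-dimensional module $S_y$ of degree $y$ with $\vphi=0$, or $\vphi$ is bijective on $S$. In the second case we call $S$ \emph{\'etale}. It is then supported on one $\sigma$-orbit, say of length $s$, it has dimension one in each degree of the orbit, and it is determined by the orbit and the scalar $\vphi^s$. An \emph{\'etale class} is a linear combination of \'etale simple objects, and $c^\et$ denotes the \'etale part of $c\in\cK$.

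A class $c$ is determined by $\gdim c$ and $c^\et$. In particular, the class of a module $Q$ is determined by the characteristic polynomials of the maps $\vphi^s:Q_y\to Q_y$. Their coefficients are regular functions in a family. Hence \emph{the class is constant in any flat family over a connected projective variety}.

For a Kisin module $N$ over $\Fb$ we put $\theta_N:=[N/uN]^\et$. The functor $T\mapsto(T^\vee\otimes_{\F_p}\bar k)^{G_L}$ identifies semisimple representations of $G_K/I_L$ over $\Fb$ with effective \'etale classes.

\begin{thm}[Breuil, Kisin; Kim, Lau, Liu for $p=2$]\label{thm:BK}
Restriction to $G_{L_\infty}$ is an equivalence from finite flat $\Z_p[G_L]$-modules to torsion representations of $G_{L_\infty}$ of height $\leqs1$. A representation $T$ of $G_L$ on a finite free $\Z_p$-module is crystalline with Hodge--Tate weights in $\{0,1\}$ if and only if every $T/p^nT$ is finite flat.
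\end{thm}

For the first assertion see \cite[Theorem~3.4.3]{Br} and \cite[\S2.3]{Ki06} when $p>2$, and \cite{Kim2} in general; see also \cite{Lau,Liu}. The second follows from \cite[Corollary~2.2.6]{Ki06} and \cite[Proposition~2.3.1]{Ra}.

For an inertial type $\tau$ trivial on $I_L$, let $t_\tau(i,a)$ be the multiplicity of $\iota\circ\zeta^a$ in $\tau^\vee$, where $\iota$ is any extension of $\iota_i$ to $W(k')$. This does not depend on $\iota$, because $\tau$ extends to the Weil group. The function $t_\tau$ determines $\tau$ and satisfies $t_\tau\circ\sigma=t_\tau$. For a family $\br$ of non-negative integers put
\[
P_i(v):=\prod_{\kappa|\iota_i}\big(v-\kappa(\pi)\big)^{r_\kappa},\qquad \ell_i:=\deg P_i .
\]

\begin{lem}\label{lem:dict}
Let $\rho:G_K\to\GL_d(\fo)$ have type $(\tau,\br)$, with $\tau$ trivial on $I_L$. Let $\gM$ be the unique Kisin module of height $\leqs1$ spanning $M(\rho)$, and $N$ its reduction to $\Fb$. Then $t_\gM=t_\tau$, the characteristic polynomial of $u$ on $\omega(\gM)_i$ is $P_i(u^m)$, and $\theta_N=\theta(\rho)$.
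\end{lem}

\begin{proof}
By \cite[\S1.2, Proposition~2.1.5]{Ki06}, the $\vphi$-module $D:=(\gM/u\gM)[\frac1p]$ is isomorphic to $(\rho^\vee\otimes B_{\rm cris})^{G_L}$. The isomorphism is built from the unique $\vphi$-equivariant lifting of $D$ over the open unit disc, and from the map to $B_{\rm cris}$ sending $u$ to the Teichm\"uller lift of $(\pi_L^{(n)})$. Both commute with $G_{K_\infty}$, so the isomorphism is $\Gamma$-equivariant. This gives $t_\gM=t_\tau$.

By the same reference, $D_L=(\sigma^*\gM/\PP)[\frac1p]$, and $\mathrm{Fil}^1D_L$ is the kernel of the map to $(\gM/\PP)[\frac1p]$. So the cokernel $\omega(\gM)[\frac1p]$ has rank $r_\kappa$ at each embedding of $L$ above $\kappa$. This gives the characteristic polynomial.

Let $U$ be the summand of $\gM/u\gM$ on which $\vphi$ is bijective, in the Fitting decomposition. It is a $\Gamma$-stable lattice in the slope zero part of $D$. By weak admissibility, that part is the largest admissible subobject with $\mathrm{Fil}^1=0$. It therefore corresponds to the largest quotient of $\rho[\frac1p]$ with finite inertia image, and this quotient is unramified over $L$. Hence $U=(T^\vee\otimes W(\bar k))^{G_L}$ for a $G_K$-stable lattice $T$ in the quotient. Reducing modulo $\varpi$ gives $\theta_N=\theta(\rho)$.
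\end{proof}

\section{Moduli of $\vphi$-stable lattices}\label{sec:lattices}

\subsection{}
Let $M$ be a graded $\vphi$-module whose levels are $\Fb(\!(u)\!)$-vector spaces of dimension $d$, and whose linearized Frobenius is bijective. A \emph{stable lattice} is a graded $\Fb[[u]]$-lattice $N\subset M$ with $\vphi(N)\subset N$. Its \emph{invariants} are $t_N$, $\theta_N$ and the integers $n_i(N):=\dim\omega(N)_i$.

There is a largest stable lattice $\Lambda^+$. To see this, choose a homogeneous basis of $M$, and let $\nu(x)$ be the least $u$-adic order of a coordinate of $x$. There is an integer $s\geqs 0$ with $|\nu(\vphi x)-p\nu(x)|\leqs s$ for all $x\neq0$. Then $\{\nu\geqs s\}$ is a stable lattice, and every stable lattice lies in $\{\nu\geqs-s\}$. So the sum of all stable lattices is again one.

\begin{lem}\label{lem:num}
Let $N\subset\Lambda$ be stable lattices, and put $w:=\gdim(\Lambda/N)$. Then
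\begin{align*}
w(y)-w(y-1)&=t_\Lambda(y)-t_N(y),\\
|w|_i-p|w|_{i-1}&=n_i(\Lambda)-n_i(N),\\
[\Lambda/N]^\et&=\theta_\Lambda-\theta_N.
\end{align*}
\end{lem}

\begin{proof}
Filtering $\Lambda/uN$ in two ways gives $[\Lambda/N]+[N/uN]=[\Lambda/u\Lambda]+[u\Lambda/uN]$. The last module has dimension $w(y-1)$ in degree $y$, and $\vphi$ is nilpotent on it. This gives the first and third formulas. For the second, filter the cokernel of $\sigma^*N\to\Lambda$ in two ways, and use that $\sigma^*$ multiplies lengths by $p$.
\end{proof}

Taking for $N$ the span of $\vphi(\Lambda)$ in the first formula, we see that
\begin{equation}\label{eq:balanced}
\text{if $t_\Lambda\circ\sigma=t_\Lambda$, then $\gdim\omega(\Lambda)$ is constant on each level.}
\end{equation}

\subsection{The defect}\label{ss:defect}
For the rest of this section we fix the following data:
\begin{itemize}
\item a function $t:Y\to\Z_{\geqs0}$ with $t\circ\sigma=t$ and $|t|_i=d$ for all $i$;
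\item integers $n_i\geqs0$, for $i\in\Z/f$;
\item an effective \'etale class $\theta$ with $\gdim\theta\leqs t$, where we allow $\gdim\theta=t$ only if all the $n_i$ are zero.
\end{itemize}
The conditions on $\theta$ hold for the invariants of any stable lattice, by Nakayama's lemma.

For a stable lattice $\Lambda$ there is a unique function $w:Y\to\Q$ such that
\begin{equation}\label{eq:w}
w(y)-w(y-1)=t_\Lambda(y)-t(y),\qquad |w|_i-p|w|_{i-1}=n_i(\Lambda)-n_i .
\end{equation}
Indeed, $t_\Lambda-t$ has sum zero on each level, so the first system determines $w$ up to a constant on each level. The second system has a unique solution $(|w|_i)$, which fixes the constants. Define the \emph{defect} $c(\Lambda)\in\cK\otimes\Q$ by
\[
\gdim c(\Lambda)=w,\qquad c(\Lambda)^\et=\theta_\Lambda-\theta .
\]
Thus $c(\Lambda)=0$ if and only if $\Lambda$ has invariants $(t,n,\theta)$. By Lemma~\ref{lem:num},
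\begin{equation}\label{eq:add}
c(\Lambda')=c(\Lambda)-[\Lambda/\Lambda']\qquad\text{for stable lattices }\Lambda'\subset\Lambda.
\end{equation}
We call $c(\Lambda)$ \emph{effective} if its coefficients are non-negative integers. The following lemma is the key step. Note that $t_\Lambda$ is not assumed to be $\sigma$-invariant.

\begin{lem}\label{lem:key}
If $c(\Lambda)$ is effective and non-zero, then $\Lambda$ has a simple quotient $S$ with $[S]\leqs c(\Lambda)$.
\end{lem}

\begin{proof}
Put $\bar\Lambda:=\Lambda/u\Lambda$. It is the direct sum of a module on which $\vphi$ is nilpotent and one on which $\vphi$ is bijective. On a $\sigma$-orbit of length $s$, the latter amounts to a vector space with an automorphism $\vphi^s$. So every \'etale composition factor of $\bar\Lambda$ is a quotient of $\Lambda$. Since $c(\Lambda)^\et\leqs\theta_\Lambda$, this proves the lemma when $c(\Lambda)^\et\neq0$.

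Now assume that $\theta_\Lambda=\theta$, so that $c(\Lambda)=\sum_yw(y)[S_y]$ with $w\geqs0$. Suppose that the lemma fails. A non-zero linear form on $\bar\Lambda_y$ killing the image of $\vphi$ defines a surjection $\Lambda\to S_y$. Hence
\begin{equation}\label{eq:surj}
\vphi:\bar\Lambda_{\sigma^{-1}y}\to\bar\Lambda_y\quad\text{is surjective whenever }w(y)>0 .
\end{equation}

We first show that $t_\Lambda=t$. Suppose that $t_\Lambda(y)>t(y)$ for some $y$. Then $w(y)>w(y-1)\geqs0$, and \eqref{eq:surj} gives
\[
t_\Lambda(\sigma^{-1}y)\geqs t_\Lambda(y)>t(y)=t(\sigma^{-1}y).
\]
So we may repeat the argument with $\sigma^{-1}y$. It follows that $\vphi$ is surjective, hence bijective, all around the orbit of $y$. Then $(\gdim\theta)(y)=t_\Lambda(y)>t(y)$, contrary to our assumption on $\theta$. Thus $t_\Lambda\leqs t$, and equality holds because both functions have sum $d$ on each level.

By \eqref{eq:w}, the function $w$ is now constant on each level. If it is positive on level $i$, then $n_i(\Lambda)=0$ by \eqref{eq:surj} and Nakayama's lemma. Hence
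\[
p|w|_{i-1}=|w|_i+n_i>0 .
\]
As $w\neq0$, it follows that $w$ is positive everywhere. So $\vphi$ is bijective on $\bar\Lambda$, which means that $\gdim\theta=t$. All the $n_i$ are therefore zero, and $|w|_i=p|w|_{i-1}$ for every $i\in\Z/f$. This forces $w=0$, a contradiction.
\end{proof}

Let $X(\Lambda)$ be the set of stable lattices $N\subset\Lambda$ with invariants $(t,n,\theta)$. By \eqref{eq:add}, these are the stable lattices with $[\Lambda/N]=c(\Lambda)$. They all contain $u^s\Lambda$ for a fixed $s$. The subobjects of $\Lambda/u^s\Lambda$ form a closed subset of a union of Grassmannians, on which the class of the quotient is locally constant by \S\ref{ss:K}. So $X(\Lambda)$ is a projective variety, possibly reducible.

\begin{thm}\label{thm:lattices}
The variety $X(\Lambda)$ is non-empty if and only if $c(\Lambda)$ is effective. In that case it is connected.
\end{thm}

\begin{proof}
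The condition is necessary by \eqref{eq:add}. Assume that $c:=c(\Lambda)$ is effective. We argue by induction on the length of $c$, for all $\Lambda$ at once. If $c=0$ then $X(\Lambda)=\{\Lambda\}$.

Let $c\ne0$, and let $\mathcal S$ be the set of isomorphism classes of simple quotients $S$ of $\Lambda$ with $[S]\leqs c$. It is non-empty by Lemma~\ref{lem:key}. For $S\in\mathcal S$ consider the projective variety
\[
\widetilde X_S:=\{(\lambda,N)\in\mathbb P(\Hom(\Lambda,S))\times X(\Lambda):\ \lambda(N)=0\},
\]
where $\mathbb P$ denotes the space of lines. Its fiber over $\lambda$ is $X(\ker\lambda)$. Since $c(\ker\lambda)=c-[S]$, this fiber is non-empty and connected by induction. Hence $\widetilde X_S$ is non-empty and connected, and so is its image $X_S\subset X(\Lambda)$.

The sets $X_S$ cover $X(\Lambda)$, since each $\Lambda/N$ has a simple quotient. If $S,S'\in\mathcal S$ are distinct, then $[S]+[S']\leqs c$, and there is a surjection $\Lambda\to S\oplus S'$. Its kernel $\Lambda'$ has effective defect $c-[S]-[S']$. By induction $X(\Lambda')$ is non-empty, and it lies in $X_S\cap X_{S'}$. So $X(\Lambda)$ is a union of connected sets, any two of which meet.
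\end{proof}

\section{Generic fibers of $G_{K_\infty}$-deformation rings of height $\leqs h$}\label{sec:generic}

\subsection{Moduli of Kisin modules}\label{ss:GR}
Let $h\geqs1$, and let $\bar\rho_\infty:G_{K_\infty}\to\GL_d(\F)$ have height $\leqs h$ on $G_{L_\infty}$. The framed deformations with the same property are represented by a complete local noetherian $\fo$-algebra $R=R_\infty^{\leqs h}$. For $L=K$ this is \cite[Theorem~3.2]{Kim1}. In general the condition is still closed under subquotients and direct sums. The tangent space is finite by the same theorem for $L$, since a cocycle is determined by its restriction to $G_{L_\infty}$ and finitely many further values. So Schlessinger's criterion applies as before.

There is a projective $R$-scheme $\GR$ whose points over an $R$-algebra killed by a power of $\mathfrak m_R$ are the Kisin modules of height $\leqs h$ spanning the universal \'etale $\vphi$-module. Moreover
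\[
\GR[\tfrac1p]\xrightarrow{\ \sim\ }\Spec R[\tfrac1p].
\]
Without descent data this is \cite[\S1]{Ki08}; see also \cite[Proposition~4.2, \S4.4]{Kim1}. The group $\Gamma$ acts on that scheme over $R$, and $\GR$ is the fixed locus. Let $\GR_0$ be the fiber over the closed point of $\Spec R$. A lift $\rho$ over $\Zpb$ extends to a $\Zpb$-point of $\GR$, and we write $N(\rho)\in\GR_0(\Fb)$ for its specialization. It is a stable lattice in the module $M$ obtained from $M(\bar\rho_\infty)$ by extending scalars to $\Fb$.

Let $t$ be as in \S\ref{ss:defect}, and let $\br$ be a family of non-negative integers. Let $\GR^{t,\br}\subset\GR$ be the closed subscheme on which $t_\gM=t$ and $u$ has characteristic polynomial $P_i(u^m)$ on $\omega(\gM)_i$. (These conditions define a closed formal subscheme, which algebraizes by properness.) The $\Fb$-points of $\GR_0^{t,\br}$ are the stable lattices $N$ of height $\leqs h$ with $t_N=t$ and $n_i(N)=m\ell_i$.

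The local structure of such schemes is governed by parahoric local models \cite{CL,CEGS1}. In the case of most interest to us there is a short direct argument.

\begin{lem}\label{lem:Z}
Let $P\in\fo[v]$ be monic and congruent to $v^\ell$ modulo $\varpi$. Let $Z_P$ be the scheme of $m$-tuples of $\ell\times\ell$ matrices whose product has characteristic polynomial $P$. Then $Z_P$ is $\fo$-flat, with geometrically reduced special fiber.
\end{lem}

\begin{proof}
We may assume $\ell>0$. An $\Fb$-point is a $\Z/m$-graded $\Fb[[u]]$-module $\omega$ of dimension $\ell$ in each degree, with a homogeneous basis. Such a module is a direct sum of cyclic modules, with homogeneous generators $x_j$ and lengths $s_j>0$. So $\GL_\ell^m$ has finitely many orbits on the special fiber, and each irreducible component is the closure of an orbit.

Suppose that $\omega$ has at least two cyclic summands. We claim that after renumbering there is an integer $b$ with
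\[
0\leqs b<\min(s_1,s_2),\qquad \deg x_1+s_1=\deg x_2+b\quad\text{in }\Z/m .
\]
Since the graded dimension is constant, the multisets $\{\deg x_j+s_j\}$ and $\{\deg x_j\}$ agree. If $\deg x_j+s_j=\deg x_{j'}$ for some $j\neq j'$, take $b=0$. Otherwise every $s_j$ is divisible by $m$, and some $b<m$ works for any two summands.

Now replace the relation $u^{s_1}x_1=0$ by $u^{s_1}x_1=zu^bx_2$, for $z\in\Fb$. This is a flat family. Its members with $z\neq0$ are isomorphic to each other but not to $\omega$, since the lengths $s_1,s_2$ have become $b$ and $s_1+s_2-b$. So $\omega$ lies in the closure of another orbit.

The dense orbit of each component therefore consists of cyclic modules. At such a point $m-1$ of the matrices are invertible and their full product is a regular nilpotent matrix. Hence the map sending a tuple to the characteristic polynomial of its product is smooth there. The special fiber is thus generically smooth, of pure codimension $\ell$, and cut out by $\ell$ equations. It follows that it is Cohen--Macaulay and reduced, and that $Z_P$ is flat.
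\end{proof}

\begin{prop}\label{prop:pi0}
Assume either that {\rm(a)} $r_\kappa\leqs h$ for all $\kappa$, or that {\rm(b)} $h=1$ and $\br$ is parallel. Then every $\Fb$-point of $\GR_0^{t,\br}$ lifts to a $\Zpb$-point of $\GR^{t,\br}$, and $\rho\mapsto N(\rho)$ induces a bijection
\[
\pi_0(\GR^{t,\br}\otimes_\fo\Qpb)\xrightarrow{\ \sim\ }\pi_0(\GR_0^{t,\br}\otimes_\F\Fb).
\]
\end{prop}

\begin{proof}
We first show that the closure of the generic fiber in $\GR^{t,\br}$ contains every point and is reduced modulo $\varpi$. This can be checked on the completed local rings at closed points, which we may assume to be $\F$-rational. Such a ring classifies deformations $\gM_A$ of a Kisin module, subject to the condition on characteristic polynomials, together with a framing of the associated representation.

In case (a), choose also a homogeneous basis of $\omega(\gM_A)$ lifting a fixed one. This is a formally smooth operation. By \eqref{eq:balanced}, each $\omega(\gM_A)_{(i,a)}$ has rank $\ell_i$. The condition on $u$ says that $u^m$ has characteristic polynomial $P_i$ on one, hence each, of these summands. So the matrices of $u$ give a morphism to a completion of $\prod_iZ_{P_i}$.

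We check that this morphism is formally smooth, by the argument of \cite[\S4.4]{Kim1}. Let $A\to\bar A$ be a surjection of artin local rings, and let $\omega_A$ be an $A$-point lifting $\omega(\gM_{\bar A})$. By Cayley--Hamilton and (a), it is killed by $\PP^h$. Lift $\gM_{\bar A}$ to a graded free $A[[u]]$-module $\gM_A$, and lift its projection to a graded surjection $\gM_A\to\omega_A$, with kernel $\gN$. As $\omega_A$ is $A$-flat, $\gN\otimes_A\bar A$ is identified with $\sigma^*\gM_{\bar A}$. Lift this identification to a graded map $\sigma^*\gM_A\to\gN$. It is surjective by Nakayama's lemma, so it makes $\gM_A$ a Kisin module with cokernel $\omega_A$. The framing lifts as well. Our assertion now follows from Lemma~\ref{lem:Z} and excellence.

In case (b), choose instead a homogeneous basis of $\gM_A/\PP\gM_A$. Its graded pieces on level $i$, with the maps $u$ between them, are then the base change along $\iota_i$ of a periodic chain of $\fo_K$-lattices in $K^d$. The quotient $\omega(\gM_A)_i$ is a point of the naive local model of this chain, for a parallel cocharacter. The resulting morphism to a product of such models is formally smooth by the same argument. These models are topologically flat (\cite[\S3]{PR1} and \cite{Go}), and their flat closures have geometrically reduced special fibers \cite[\S7]{PR2}. So the assertion holds in this case too.

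In particular every closed point lifts. For the bijection we argue as in \cite[Corollary~2.4.10]{Ki09a}, on the flat closure. Let $\epsilon$ be an idempotent on the generic fiber, and let $s\geqs0$ be minimal such that $\varpi^s\epsilon$ is integral. If $s>0$, then $\varpi^s\epsilon$ is a non-zero nilpotent modulo $\varpi$, which is impossible. So $\GR^{t,\br}$ and its generic fiber have the same connected components. These are also the components of $\GR_0^{t,\br}$, by the theorem on formal functions. Finally pass to the limit over $E$.
\end{proof}

\begin{thm}\label{thm:height}
Assume that $r_\kappa\leqs h$ for all $\kappa$. Let $\Lambda^+$ be the largest stable lattice in $M$, and let $w:Y\to\Q$ be the solution of
\[
w(y)-w(y-1)=t_{\Lambda^+}(y)-t(y),\qquad |w|_i-p|w|_{i-1}=n_i(\Lambda^+)-m\ell_i .
\]
If $w$ is not integer-valued, then $\GR^{t,\br}$ is empty. Otherwise $\rho\mapsto\theta_{N(\rho)}$ is a bijection from $\pi_0(\GR^{t,\br}\otimes_\fo\Qpb)$ onto the set of \'etale classes $\theta$ such that
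\[
0\leqs\theta\leqs\theta_{\Lambda^+},\qquad \gdim\theta_{\Lambda^+}-w\ \leqs\ \gdim\theta\ \leqs\ t,
\]
and such that $\gdim\theta\neq t$ if $\br\neq0$.
\end{thm}

\begin{proof}
Since $m\ell_i\leqs emh$, a stable lattice with $n_i(N)=m\ell_i$ automatically has height $\leqs h$. By \S\ref{ss:K}, the class $\theta_N$ is locally constant on $\GR_0\otimes\Fb$. So $\GR_0^{t,\br}\otimes\Fb$ is topologically the disjoint union of the varieties $X(\Lambda^+)$ for $n_i=m\ell_i$, as $\theta$ runs over the classes allowed in \S\ref{ss:defect}. The defect $c(\Lambda^+)$ is effective exactly when $w$ is integral, $\theta\leqs\theta_{\Lambda^+}$ and $\gdim(\theta_{\Lambda^+}-\theta)\leqs w$. Now apply Theorem~\ref{thm:lattices} and Proposition~\ref{prop:pi0}.
\end{proof}

\section{Application to potentially Barsotti--Tate deformation rings}\label{sec:BT}
From now on $h=1$.

\begin{prop}\label{prop:res}
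Let $A$ be an artin local $\fo$-algebra with finite residue field. A representation $G_{K_\infty}\to\GL_d(A)$ of height $\leqs1$ on $G_{L_\infty}$ extends uniquely to a representation of $G_K$ which is finite flat on $G_L$. In particular, if $\bar\rho|_{G_L}$ is finite flat, then the ring $R_\infty^{\leqs1}$ of $\bar\rho|_{G_{K_\infty}}$ classifies the framed deformations of $\bar\rho$ which are finite flat on $G_L$.
\end{prop}

\begin{proof}
Let $\rho_\infty$ be the given representation. By Theorem~\ref{thm:BK}, its restriction to $G_{L_\infty}$ has a unique finite flat extension $\rho_L$ to $G_L$, which is $A$-linear by full faithfulness. For $g\in G_{K_\infty}$, the map $x\mapsto\rho_\infty(g)^{-1}\rho_L(gxg^{-1})\rho_\infty(g)$ is another finite flat extension, so it equals $\rho_L$. Therefore $\rho_L$ and $\rho_\infty$ glue to a representation of $G_K=G_LG_{K_\infty}$.
\end{proof}

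\subsection{Proof of Theorem~\ref{thm:A}}\label{ss:proofA}
Let $\tau$ be tame, and choose $L$ so that $\tau$ is trivial on $I_L$. If $\bar\rho|_{G_L}$ is not finite flat, then $R^{\tau,\br}=0$ by Theorem~\ref{thm:BK}. Assume that it is. By Theorem~\ref{thm:BK}, Lemma~\ref{lem:dict} and Proposition~\ref{prop:res}, the schemes $\Spec R^{\tau,\br}[\frac1p]$ and $\GR^{t_\tau,\br}[\frac1p]$ are closed in the Jacobson scheme $\Spec R_\infty^{\leqs1}[\frac1p]$, and have the same closed points. So for any $\br$ we have
\begin{equation}\label{eq:same}
\pi_0\big(\Spec(R^{\tau,\br}\otimes_\fo\Qpb)\big)=\pi_0(\GR^{t_\tau,\br}\otimes_\fo\Qpb).
\end{equation}
Moreover $\theta(\rho)=\theta_{N(\rho)}$. If all $r_\kappa\leqs1$, it follows that $\rho\mapsto\theta(\rho)$ is a bijection from the set of components onto the set described in Theorem~\ref{thm:height}, with $t=t_\tau$.

Under either hypothesis in the last sentence of Theorem~\ref{thm:A}, all lifts of type $(\tau,\br)$ are irreducible. Then $\theta(\rho)$ is $0$ if $\br\neq0$, and is $\bar\rho^{\rm ss}$ if $\br=0$. So the regular scheme $\Spec R^{\tau,\br}[\frac1p]$ is empty or connected, and $R^{\tau,\br}$ is zero or a domain.\qed

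\begin{exa}
Let $\bar\rho$ and $\tau$ be trivial, and let $r_\kappa=1$ for all $\kappa$. Take $L=K$. Then $\theta_{\Lambda^+}$ is the trivial representation of dimension $d$, and $w$ is the constant $e/(p-1)$. So lifts exist if and only if $p-1$ divides $e$. In that case there are exactly $\min\big(d,\frac e{p-1}\big)$ components.
\end{exa}

\section{Arbitrary Hodge types}\label{sec:Hodge}

\subsection{}
For a stable lattice $N$, let $F:\sigma^*N\to N$ be the linearization of $\vphi$. Then $N$ has height $\leqs1$ if and only if $V:=u^{em}F^{-1}$ maps $N$ to $\sigma^*N$. The Cartier dual $N^\vee$ is the linear dual of $N$, with the transposes of $V$ and $F$ as its two maps. Up to a fixed unramified twist, $N(\rho)^\vee=N(\rho^\vee(1))$. So $\theta^*(\rho)$ and $\theta_{N(\rho)^\vee}$ determine each other.

Let $\mathcal A$ be the abelian category of finite-dimensional graded $\Fb[[u]]$-modules $Q$ with graded maps $F:\sigma^*Q\to Q$ and $V:Q\to\sigma^*Q$ whose two composites are $u^{em}$. It has the exact duality $Q^\vee:=\Hom(Q,\Fb(\!(u)\!)/\Fb[[u]])$, which exchanges $F$ and $V$. If $N_0\subset N$ are lattices of height $\leqs1$, then $N/N_0$ is an object of $\mathcal A$, with dual $N_0^\vee/N^\vee$. Its subobjects correspond to the intermediate lattices of height $\leqs1$.

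\begin{lem}\label{lem:simple}
Assume that $em\geqs p$. Then the composition factors of $Q\in\mathcal A$ are determined by $\gdim Q$ and by the classes $[Q]^\et$ and $[Q^\vee]^\et$ in $\cK$.
\end{lem}

\begin{proof}
We classify the simple objects $S$. For $x$ in the kernel $S[u]$ of $u$, we have $V\vphi(x)=u^{em}\otimes x=0$, because $em\geqs p$.

If $V$ is injective, it follows that $\vphi(S[u])=0$. Also $V(S[u])\subset(\sigma^*S)[u]=u^{p-1}\otimes S[u]$. So $S[u]$ is a subobject, and hence $F=0$ on $S$.

Otherwise, choose a non-zero homogeneous $x\in S[u]\cap\ker V$. If $\vphi(x)\neq0$, replace $x$ by $u^j\vphi(x)$, with $j$ maximal such that this is non-zero. The new element again lies in $S[u]\cap\ker V$, so we may repeat. If the process stops, then $S=S_y$ for some $y$, with $F=V=0$. If it does not, then $j=0$ at every step, since otherwise the later elements would be divisible by arbitrarily high powers of $u$. The elements $\vphi^n(x)$ then span a subobject. So $S$ is an \'etale simple object in the sense of \S\ref{ss:K}, with $V=0$.

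Thus the simple objects with $F\neq0$ are the \'etale ones, and their multiplicities in $Q$ are given by $[Q]^\et$. Dually, the multiplicities of those with $V\neq0$ are given by $[Q^\vee]^\et$. The multiplicities of the $S_y$ can then be read off from $\gdim Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Two lifts on the same component specialize into the same geometric component of $\GR_0$, by the theorem on formal functions. So they have the same $\theta$, by \S\ref{ss:K} and Lemma~\ref{lem:dict}. By duality they have the same $\theta^*$. As $\theta$ and $\theta^*$ are additive, (2) implies (1).

Assume (1). After adding the same crystalline characters to $\rho$ and $\rho'$, we may assume that $\br$ is parallel. Choose $L$ with $em\geqs p$ so that $\tau$ is trivial on $I_L$. Put $N:=N(\rho)$, $N':=N(\rho')$ and $N_0:=N\cap N'$. All three have height $\leqs1$. The lattices $N$ and $N'$ have the same invariants, and $\theta_{N^\vee}=\theta_{N'^\vee}$. By Lemmas~\ref{lem:num} and \ref{lem:simple}, the objects $N/N_0$ and $N'/N_0$ of $\mathcal A$ have the same composition factors.

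Choose a composition series $N_0\subset N_1\subset\dots\subset N_s=N$, and put
\[
T:=N_0\oplus\dots\oplus N_{s-1}\oplus C,\qquad T':=N_1\oplus\dots\oplus N_s\oplus C .
\]
Here $C$ is a Kisin module of height $\leqs1$, chosen so that $t_T\circ\sigma=t_T$ and all the $n_i(T)$ equal one multiple of $em$.

To construct $C$, first take a graded free module which makes $t_T$ constant. Its levels have equal rank, so we can match the homogeneous bases of consecutive levels. Let $\vphi$ send each basis vector to $u^a$ times its partner, where $0\leqs a<m$ is dictated by the degrees. By \eqref{eq:balanced}, the $n_i(T)$ are now divisible by $m$. Then add enough modules of rank one, with generators in the degrees $(i,0)$ and with exponents $a\in\{0,m\}$.

After enlarging $\F$, we may assume that $T$ is defined over $\F$. By Proposition~\ref{prop:res} it comes from a representation $\bar\rho_0$ of $G_K$. By Proposition~\ref{prop:pi0}(b), we have $T=N(\rho_0)$ for a lift $\rho_0$ of parallel Hodge type which is crystalline over $L$. By the same proposition and \eqref{eq:same}, it remains to connect $N\oplus T$ to $N'\oplus T$ through lattices of height $\leqs1$. (The invariants $t$ and $n_i$ are automatically constant along a connected family.)

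Suppose that $A_0\subset A_1$ and $B_0\subset B_1$ are lattices of height $\leqs1$, with $A_1/A_0\cong B_1/B_0\cong S$ in $\mathcal A$. The subobjects $\{(\alpha x,\beta x):x\in S\}$ of $S\oplus S$, for $(\alpha:\beta)\in\mathbb P^1$, give a projective line joining $A_1\oplus B_0$ to $A_0\oplus B_1$.

Now $T'/T$ is the direct sum of the composition factors of $N/N_0$, so we can climb from $T$ to $T'$ through these factors in any order. Descend from $N$ to $N_0$ along a composition series, and climb from $T$ to $T'$ in the matching order. This connects $N\oplus T$ to $N_0\oplus T'$ by a chain of projective lines. A composition series of $N'/N_0$ connects $N'\oplus T$ to $N_0\oplus T'$ in the same way.\qed

\subsection{Proof of Theorem~\ref{thm:C}\eqref{C:Hodge}}
Take $L=K$, so that $Y=\Z/2$ and $em=p$. Call a lattice \emph{monomial} if it has a homogeneous basis which falls into cycles $(b_j)$ with $\vphi(b_j)=u^{a_j}b_{j+1}$. Replacing each $b_j$ by $u^{z_j}b_j$ changes the exponents to $a_j+pz_j-z_{j+1}$. The Cartier dual has exponents $p-a_j$.

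Suppose that all exponents lie in $[0,p-1]$, and that on no cycle are they all equal to $p-1$. Then the lattice is the largest stable one. Indeed, the equations $px_j=a_j+x_{j+1}$ have a solution with $x_j\in[0,1)$. The function $\nu(\sum g_jb_j):=\min_j(\mathrm{ord}_u(g_j)+x_j)$ satisfies $\nu\circ\vphi=p\nu$, so it is non-negative on every stable lattice.

Let $M_0$ have a basis $b_j$, for $j\in\Z/8$, forming one cycle, with $b_j$ of degree $j\bmod2$ and with the exponents in the first row below. Consider the following four monomial lattices in $M_0$.
\[
\begin{array}{c|c|l}
&(z_0,\dots,z_7)&\text{exponents}\\ \hline
N^+&(0,0,0,0,0,0,0,0)&(0,\ 0,\ 2,\ 1,\ 0,\ 1,\ p-1,\ p-1)\\
N_a&(0,0,0,1,1,0,0,0)&(0,\ 0,\ 1,\ p,\ p,\ 1,\ p-1,\ p-1)\\
N_b&(1,1,0,0,0,0,0,0)&(p-1,\ p,\ 2,\ 1,\ 0,\ 1,\ p-1,\ p-2)\\
N^-&(1,1,0,1,1,0,0,0)&(p-1,\ p,\ 1,\ p,\ p,\ 1,\ p-1,\ p-2)
\end{array}
\]
Both $N_a$ and $N_b$ have height $\leqs1$ and $n_0=n_1=2p$. We claim that there is no other such lattice $N$.

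As $p\geqs3$, the criterion above applies to $N^+$ and to $(N^-)^\vee$. So $N^-\subset N\subset N^+$. By Lemma~\ref{lem:num}, the quotient $N^+/N$ has dimension one in each degree. Thus $N$ is generated by $N^-$ and two non-zero vectors
\[
x=\alpha b_0+\beta b_4,\qquad x'=\gamma b_1+\delta b_3\qquad(\alpha,\beta,\gamma,\delta\in\Fb).
\]
Since $\vphi(x)=\alpha b_1+\beta b_5$ lies in $N$, we have $\alpha\delta=0$. The even part of the span of $\vphi(N)$ is generated by
\[
\gamma b_2+\delta ub_4,\quad u^pb_2,\quad u^{p+1}b_4,\quad ub_6,\quad u^{p-1}b_0 .
\]
It must contain $u^px$, and this forces $\beta\gamma=0$. Hence either $\beta=\delta=0$ or $\alpha=\gamma=0$, which proves the claim.

For $d=4$ and $r=2$, let $\bar\rho$ correspond to $M_0$ by Proposition~\ref{prop:res}. It is induced from a character of the unramified quartic extension of $K$. The four conjugates of this character differ on inertia, because $x_0,x_2,x_4,x_6$ are distinct modulo $\Z$. So $\bar\rho$ is absolutely irreducible, and all its crystalline lifts with $r_\kappa=2$ have $\theta=\theta^*=0$. By Proposition~\ref{prop:pi0}(b) and \eqref{eq:same}, they form exactly two components.

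In general, let $N_1$ and $N_2$ be monomial lattices of ranks $d-r-2$ and $r-2$, with all exponents equal to $0$ and to $p$ respectively. Let $\bar\rho$ correspond to $M_0\oplus N_1[\frac1u]\oplus N_2[\frac1u]$. Consider the open and closed locus of lattices $N$ of height $\leqs1$ with
\[
n_0(N)=n_1(N)=rp,\qquad \theta_N=\theta_{N_1},\qquad \theta_{N^\vee}=\theta_{N_2^\vee}.
\]
The largest stable lattice is $\Lambda^+=N^+\oplus N_1\oplus u^{-1}N_2$, and $\theta_{\Lambda^+}=\theta_{N_1}$. By Lemma~\ref{lem:num}, $\vphi$ is nilpotent on $\Lambda^+/N$. Since $\vphi$ permutes the basis of $N_1$, we get $N_1\subset N\subset\Lambda^+$. Dually,
\[
N_2^\vee\subset N^\vee\subset(N^-)^\vee\oplus u^{-1}N_1^\vee\oplus N_2^\vee .
\]
So $N$ lies between $N^-\oplus N_1\oplus N_2$ and $N^+\oplus N_1\oplus N_2$. By the claim, the locus consists of the two points $N_a\oplus N_1\oplus N_2$ and $N_b\oplus N_1\oplus N_2$. As before, they give two components with the same $\theta$ and $\theta^*$.\qed

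\section{Wildly ramified inertial types}\label{sec:wild}
In this section we prove Theorem~\ref{thm:C}\eqref{C:wild}. Thus $p>2$, $q:=\#k>3$, $d=2$ and $r_\kappa=1$ for all $\kappa$. We drop $\br$ from the notation. The plan is to find a component of the special fiber of even multiplicity, and to show that the deformation space has several branches along it.

\subsection{Breuil--M\'ezard cycles}\label{ss:BM}
We use the following results, after a Tate twist to match conventions.

The irreducible components $\cX_\lambda$ of the reduced Emerton--Gee stack in rank two are indexed by the Serre weights $\lambda$, that is, by the irreducible $\Fb$-representations of $G:=\GL_2(k)$. For each inertial type $\tau$ there is a closed substack $\cX^\tau$ of the Emerton--Gee stack, which is a $p$-adic formal algebraic stack, flat and topologically of finite type over $\fo$. The ring $R^\tau$ of $\bar\rho$ is a versal ring of $\cX^\tau$ at $\bar\rho$, and the special fiber of $\cX^\tau$ is supported on a union of components $\cX_\lambda$ \cite[\S4.8, \S6.5]{EG}.

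Let $\St$ be the Steinberg representation. Define an additive map $Z$ from the Grothendieck group of $\Fb[G]$ to cycles by
\[
Z(\lambda):=\cX_\lambda\quad\text{if $\lambda$ is not a twist of $\St$},\qquad Z(\chi\otimes\St):=\cX_{\chi\otimes\St}+\cX_\chi .
\]
We call the weights of the first kind, and their components, \emph{non-Steinberg}. Let $\Sigma(\tau)$ be the representation of $\GL_2(\fo_K)$ attached to $\tau$ in \cite{Hen}, and $\bar\Sigma(\tau)$ its semisimplified reduction. Then for every $\tau$, the cycle of the special fiber of $\cX^\tau$ is $Z(\bar\Sigma(\tau))$. See \cite[\S8.6]{EG} and \cite[Theorems~1.2, 1.5]{CEGS2}. By the latter paper, twists of tr\`es ramifi\'ees extensions lie on no non-Steinberg component.

If $\tau=\chi_1\oplus\chi_2$ with both characters extending to $G_K$, we call $\tau$ a \emph{principal series type}. We then write $\tau_0$ for the tame type given by the Teichm\"uller lifts of $\bar\chi_1$ and $\bar\chi_2$.

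\begin{lem}\label{lem:even}
Suppose that $\tau$ is not a twist of a tame type. Then some non-Steinberg $\cX_\lambda$ has positive even multiplicity in $Z(\bar\Sigma(\tau))$. If $\tau$ is a principal series type, we can choose it so that it does not occur in $Z(\bar\Sigma(\tau_0))$.
\end{lem}

\begin{proof}
Let $\psi$ be the central character of $\bar\Sigma(\tau)$. Let $U\subset G$ be the upper unipotent subgroup, and put $\Pi:=\Ind_{k^\times U}^G\psi$. It has dimension $q^2-1$, and its Brauer character vanishes off the center. Every Serre weight with central character $\psi$ occurs in $\Pi$, since it has a $U$-fixed vector.

Moreover $\Pi$ is the sum of the principal series of the pairs $(\eta_1,\eta_2)$ with $\eta_1\eta_2=\psi$. The class of a principal series is symmetric in $\eta_1$ and $\eta_2$. If $\eta_1=\eta_2$, it has the form $\chi+\chi\otimes\St$, with cycle $2\cX_\chi+\cX_{\chi\otimes\St}$. So each of the $q-1$ non-Steinberg weights with central character $\psi$ has positive even multiplicity in $Z(\Pi)$.

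We claim that
\begin{equation}\label{eq:type}
\bar\Sigma(\tau)=\Delta+c\,\Pi,
\end{equation}
where $c$ is a positive integer, and $\Delta$ is zero or is, up to sign, the reduction of a Deligne--Lusztig character. To check this we may twist $\tau$ to have minimal conductor. We compare traces on elements of order prime to $p$, using the description of types in \cite{Hen} and \cite[\S\S15, 19, 20]{BH}. As $p$ is odd, there are three cases.

\emph{Principal series.} The character $\chi_1/\chi_2$ has conductor $n\geqs2$, and $\Sigma(\tau)$ is induced from a character of the stabilizer of a point of $\mathbb P^1(\fo_K/\pi^n)$. This set has $(q+1)q^{n-1}$ elements. A non-central element of order prime to $p$ has two fixed points on it if it is split, and none otherwise. So \eqref{eq:type} holds with $c=(q^{n-1}-1)/(q-1)$, and with $\Delta$ the principal series of $G$ attached to $(\bar\chi_1,\bar\chi_2)$. Note that $\Delta\geqs\bar\Sigma(\tau_0)$.

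\emph{Unramified supercuspidal.} The type comes from a character $\chi$ of level $n\geqs1$ of the unramified quadratic extension $K_2$. The representation $\Sigma(\tau)$ has dimension $(q-1)q^n$, and is induced from the product of $\fo_{K_2}^\times$ with a principal congruence subgroup. At a root of unity $\xi\in K_2\setminus K$ of order prime to $p$, the inducing representation has trace $(-1)^{n+1}\chi(\xi)$ \cite[\S\S19.3, 19.4]{BH}. Such a $\xi$ fixes two cosets, and a non-central split element of order prime to $p$ fixes none. So \eqref{eq:type} holds with $c=(q^n-(-1)^n)/(q+1)$. Here $\Delta$ is $(-1)^n$ times the virtual character of degree $q-1$ attached to $\bar\chi$.

\emph{Ramified supercuspidal.} Here $\Sigma(\tau)$ is induced from a character of an open subgroup of the inverse image of $k^\times U$ which contains the center. So \eqref{eq:type} holds with $\Delta=0$.

Up to sign, a Deligne--Lusztig character is either irreducible of degree $q\pm1$, or of the form $\chi\otimes\St\pm\chi$. In the first case its reduction has at most $2^f$ constituents, none of them Steinberg \cite{Di}. In either case $Z(\Delta)$ involves at most $2^f$ non-Steinberg components. Our assumptions give $q-1>2^f$. So some non-Steinberg $\lambda$ with central character $\psi$ does not occur in $Z(\Delta)$, and it has the required properties.
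\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}\eqref{C:wild}}
Fix $\lambda$ as in Lemma~\ref{lem:even}, and let $\mathcal U\subset\cX_\lambda$ be the complement of the other components. We first show that for $\bar\rho$ in $\mathcal U$, every lift of type $\tau$ has $\theta=\theta^*=0$.

Otherwise $\tau$ is a principal series type, and $\bar\rho$ is an extension of a character $\psi_2$ by $\psi_1(1)$, where $\psi_1\oplus\psi_2$ restricts on inertia to the reduction of $\tau_0$. If $\psi_1\neq\psi_2$, then $H^2(G_K,\psi_1\psi_2^{-1}(1))=0$. So $\bar\rho$ lifts to an extension of $[\psi_2]$ by $[\psi_1](1)$, where the brackets denote Teichm\"uller lifts. Such an extension is potentially semi-stable, and has no monodromy because $[\psi_1]\neq[\psi_2]$. It therefore has type $\tau_0$. If $\psi_1=\psi_2$, then $\bar\rho$ is a twist of a peu ramifi\'ee extension by \S\ref{ss:BM}, and it has a lift of type $\tau_0$ by Kummer theory. In both cases $\bar\rho$ lies on $\cX^{\tau_0}$, which does not meet $\mathcal U$.

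It remains to find $\bar\rho$ in $\mathcal U$ for which $\Spec R^\tau[\frac1p]$ is disconnected. This step is a standard use of the reduced fiber theorem. Choose a smooth chart $\Spf B\to\cX^\tau$ such that $\Spec B/\varpi$ is geometrically irreducible and maps into $\mathcal U$. Let $\gp$ be its generic point. The length $\mu$ of $B_\gp/\varpi$ is positive and even. At a closed point $x$, the completion $\widehat B_x$ and the ring $R^\tau$ of the corresponding $\bar\rho$ are both versal. So they become isomorphic after adjoining formal variables. In particular $B$ is reduced.

Let $B'$ be the integral closure of $B$ in $B[\frac1p]$. After enlarging $E$, it is finite over $B$ and $B'/\varpi$ is reduced, by the Grauert--Remmert finiteness theorem \cite[\S1]{BLR}. Since $B'_\gp/B_\gp$ has finite length, the $B_\gp$-module $B'_\gp/\varpi$ also has length $\mu$. It is therefore a reduced algebra of dimension $\mu$ over the residue field of $\gp$. As $\mu$ is not a power of $p$, this algebra is not a purely inseparable field extension.

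Hence the geometric generic fiber of $\Spec B'/\varpi\to\Spec B/\varpi$ has at least two points, and so does the geometric fiber over a general closed point $x$. Enlarge $E$ so that $x$ and the points above it are rational. Then $B'\otimes_B\widehat B_x$ is a product of at least two non-zero $\fo$-flat rings, and it has the same generic fiber as $\widehat B_x$. So $\widehat B_x$ is not a domain, and neither is $R^\tau$. As $R^\tau$ is non-zero and $\fo$-flat, and $R^\tau[\frac1p]$ is regular, $\Spec R^\tau[\frac1p]$ is disconnected.\qed

\begin{thebibliography}{CEGS22b}

\bibitem[An26]{An} J.~An, \emph{Irreducible components of crystabelline deformation rings: the wildly ramified case}, arXiv:2610.16225.

\bibitem[BH06]{BH} C.~Bushnell and G.~Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

\bibitem[BLR95]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. 119 (1995).

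\bibitem[Bre02]{Br} C.~Breuil, \emph{Integral $p$-adic Hodge theory}, Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math. 36, 2002.

\bibitem[CDM18]{CDM} X.~Caruso, A.~David and A.~M\'ezard, \emph{Vari\'et\'es de Kisin stratifi\'ees et d\'eformations potentiellement Barsotti--Tate}, J. Inst. Math. Jussieu 17 (2018).

\bibitem[CEGS22a]{CEGS1} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{Local geometry of moduli stacks of two-dimensional Galois representations}, arXiv:2207.14337.

\bibitem[CEGS22b]{CEGS2} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{The geometric Breuil--M\'ezard conjecture for two-dimensional potentially Barsotti--Tate Galois representations}, arXiv:2207.05235.

\bibitem[CL18]{CL} A.~Caraiani and B.~Levin, \emph{Kisin modules with descent data and parahoric local models}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem[CN20]{CN} M.~Chen and S.~Nie, \emph{Connectedness of Kisin varieties associated to absolutely irreducible Galois representations}, arXiv:2007.06861.

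\bibitem[Dia07]{Di} F.~Diamond, \emph{A correspondence between representations of local Galois groups and Lie-type groups}, $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. 320, 2007.

\bibitem[EG23]{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\vphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. 215, 2023.

\bibitem[EGS15]{EGS} M.~Emerton, T.~Gee and D.~Savitt, \emph{Lattices in the cohomology of Shimura curves}, Invent. Math. 200 (2015).

\bibitem[EL99]{EL} G.~Ellingsrud and M.~Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. 37 (1999).

\bibitem[Fon90]{Fo} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Progr. Math. 87, 1990.

\bibitem[Gee06]{Gee} T.~Gee, \emph{A modularity lifting theorem for weight two Hilbert modular forms}, Math. Res. Lett. 13 (2006).

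\bibitem[G\"or05]{Go} U.~G\"ortz, \emph{Topological flatness of local models in the ramified case}, Math. Z. 250 (2005).

\bibitem[Hel08]{He1} E.~Hellmann, \emph{On the structure of some moduli spaces of finite flat group schemes}, arXiv:0810.5277.

\bibitem[Hel10]{He2} E.~Hellmann, \emph{Connectedness of Kisin varieties for $\GL_2$}, arXiv:1008.3071.

\bibitem[Hen02]{Hen} G.~Henniart, \emph{Sur l'unicit\'e des types pour $\GL_2$}, appendix to a paper of C.~Breuil and A.~M\'ezard, Duke Math. J. 115 (2002).

\bibitem[Ima10]{Imai} N.~Imai, \emph{On the connected components of moduli spaces of finite flat models}, Amer. J. Math. 132 (2010).

\bibitem[Kim10]{Kim1} W.~Kim, \emph{Galois deformation theory for norm fields and flat deformation rings}, arXiv:1005.3147.

\bibitem[Kim12]{Kim2} W.~Kim, \emph{The classification of $p$-divisible groups over $2$-adic discrete valuation rings}, Math. Res. Lett. 19 (2012); arXiv:1007.1904.

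\bibitem[Kis06]{Ki06} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. 253, 2006.

\bibitem[Kis08]{Ki08} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. 21 (2008).

\bibitem[Kis09a]{Ki09a} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. 170 (2009).

\bibitem[Kis09b]{Ki09b} M.~Kisin, \emph{Modularity of $2$-adic Barsotti--Tate representations}, Invent. Math. 178 (2009).

\bibitem[Lau14]{Lau} E.~Lau, \emph{Relations between Dieudonn\'e displays and crystalline Dieudonn\'e theory}, Algebra Number Theory 8 (2014).

\bibitem[Liu13]{Liu} T.~Liu, \emph{The correspondence between Barsotti--Tate groups and Kisin modules when $p=2$}, J. Th\'eor. Nombres Bordeaux 25 (2013).

\bibitem[LMM23]{LMM} B.~V.~Le~Hung, A.~M\'ezard and S.~Morra, \emph{Local model theory for non-generic tame potentially Barsotti--Tate deformation rings}, arXiv:2311.16617.

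\bibitem[PR03]{PR1} G.~Pappas and M.~Rapoport, \emph{Local models in the ramified case I. The EL-case}, J. Algebraic Geom. 12 (2003).

\bibitem[PR05]{PR2} G.~Pappas and M.~Rapoport, \emph{Local models in the ramified case II. Splitting models}, Duke Math. J. 127 (2005).

\bibitem[Ray74]{Ra} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974).

\bibitem[Sav05]{Sa} D.~Savitt, \emph{On a conjecture of Conrad, Diamond, and Taylor}, Duke Math. J. 128 (2005).

\end{thebibliography}

\end{document}
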